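\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Leja Interpolation in the Plane via Subgradient Optimization:\\
Lebesgue Constants Are Quasi-Polynomial, but Not Always Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lebesgue constants $\Lambda_n$ of Leja points, the classical greedy nodes for polynomial interpolation on a compact set. Andrievskii and Nazarov proved that $\Lambda_n$ grows at most polynomially on every subset of the real line whose Green function is H\"older continuous. The extension of their estimate to the complex plane was left open. We show that this extension is false: there is a planar set with H\"older continuous Green function on which \emph{every} Leja sequence has $\ln\Lambda_n\ge c(\ln n/\ln\ln n)^{3/2}$ for infinitely many $n$. We also prove a substitute that holds for \emph{every} infinite compact planar set, in which the constant exponent of the real estimate becomes $O(\ln^3n)$. In particular $\ln\Lambda_n=O(\ln^4n)$ on every set with a Markov inequality, and hence on every continuum, where the previous general bound was $o(n)$. Leja's algorithm fits the view of Freund, Grigas and Mazumder that a greedy selection rule is subgradient descent in a space of residuals.
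\end{abstract}

\section{Introduction}

Leja points~\cite{Edrei,Leja} are a standard choice of nodes for polynomial interpolation on an infinite compact set $K\subset\C$. They are nested, and computing them requires no conformal map~\cite{Reichel}. For distinct nodes $x_0,x_1,\ldots\in K$ put $P_n(z):=\prod_{j<n}(z-x_j)$. The stability of interpolation at the first $n$ nodes is measured by the Lebesgue constant
\[
\Lambda_n:=\max_{z\in K}\ \sum_{k<n}\left|\frac{P_n(z)}{(z-x_k)P_n'(x_k)}\right|,
\]
which is the norm of the interpolation operator on $C(K)$.

\paragraph{Leja's Algorithm} We state the method with a tolerance, since in practice the maximization is inexact~\cite{BC}.

\begin{center}{\bf Algorithm:} $\tau$-Leja points\end{center}

Fix $\tau\in(0,1]$ and any $x_0\in K$. For $t=1,2,\ldots$:
\begin{enumerate}
\item[\bf 1.] Form $P_t(z)=(z-x_0)\cdots(z-x_{t-1})$.
\item[\bf 2.] Choose $x_t\in K$ with $|P_t(x_t)|\ge\tau\max_K|P_t|$.
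\end{enumerate}
A \emph{Leja sequence} is an output with $\tau=1$.

\paragraph{Known Guarantees} Taylor and Totik~\cite{TT} proved $\ln\Lambda_n=o(n)$ for a class of sets with piecewise smooth outer boundary, and Totik~\cite{Totik} extended this to all sets of positive capacity. On the unit disk, Leja sequences started on the boundary have an explicit binary structure~\cite{BC}, which leads to linear bounds~\cite{Chkifa,Ounaies}.

The work closest to ours is that of Andrievskii and Nazarov~\cite{AN}. Let $g_K$ be the Green function of the complement of $K$ with pole at infinity, and let $G(\delta):=\max\{g_K(z):\dist(z,K)\le2\delta\}$. For Leja sequences on a regular compact set $K\subset\R$ they proved that
\begin{equation}\label{AN}
\Lambda_n\le 2n\left[\frac{\diam K}{\delta}\,e^{nG(\delta)}\right]^{9/8}\qquad\text{for all }\delta>0 .
\end{equation}
Thus $\Lambda_n$ grows at most polynomially whenever $g_K$ is H\"older continuous, that is, whenever $G(\delta)=O(\delta^\eta)$ for some $\eta>0$. Pouchol~\cite{Pouchol} has recently sharpened the bounds on the line.

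\paragraph{The Planar Problem} Does an estimate of the form \eqref{AN} hold for $K\subset\C$? The authors of~\cite{AN} point out that their key lemma fails for complex points and that they know no good substitute. The problem is raised again in~\cite{Pouchol}. We answer the question in the negative, and we supply a substitute.

It is convenient to measure the regularity of $K$ by its Markov factors
\[
M_n:=\diam K\cdot\sup\{\|Q'\|_K/\|Q\|_K:\ Q\ne0,\ \deg Q\le n\}\in[1,\infty).
\]
By the Bernstein--Walsh inequality $|Q(z)|\le e^{ng_K(z)}\|Q\|_K$ (see~\cite{Ransford}) and Cauchy's estimate, $M_n$ is at most the bracket in \eqref{AN}. One calls $K$ a \emph{Markov set} if $M_n$ grows at most polynomially. Every set with H\"older continuous Green function is a Markov set.

\paragraph{Subgradient Descent as a Viewpoint on Leja Points} Freund, Grigas and Mazumder~\cite{FGM} showed that boosting in linear regression is subgradient descent on the largest correlation between the features and the residual. They also bounded the $\ell_1$ length of a least squares boosting run by telescoping its squared steps and applying Cauchy--Schwarz \cite[Theorem~2.1(v)]{FGM}. Both ideas have analogues here. Leja's algorithm is subgradient descent with unit steps for a finite Gram matrix. We compare it with a least squares fit that receives the same features in reverse order, and we bound the length of that fit by a similar, but localized, telescoping argument. The idea of following the later nodes backwards in time is taken from~\cite{AN}. The fits are a discrete form of classical balayage.

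\paragraph{Contributions}
\begin{enumerate}
\item We construct a compact union of disjoint disks, with H\"older continuous Green function, on which no Leja sequence has polynomially bounded Lebesgue constants. Hence \eqref{AN} fails in the plane, whatever constant replaces $9/8$.
\item We prove that $\ln\Lambda_n=O(\ln(2M_n/\tau)\ln^3n)$ for all $\tau$-Leja points on all infinite compact planar sets, with an absolute constant.
\item It follows that the worst-case growth on planar Markov sets is quasi-polynomial. The optimal power of $\ln n$ in a bound for $\ln\Lambda_n$ lies in $[3/2,4]$; we do not determine it exactly.
\end{enumerate}

\paragraph{Organization of the Paper} Section~\ref{sec:sub} recasts Leja's algorithm as subgradient descent. Section~\ref{sec:upper} presents the upper bound and Section~\ref{sec:lower} the counterexample. The longer proofs are given in Appendix~\ref{app}.

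\subsection*{Notation}
We write $\|Q\|_K:=\max_K|Q|$ and $u^+:=\max(u,0)$. The unit coordinate vectors are $e_j$, and $\one$ is the all-ones vector. The letters $c$ and $C$ denote positive absolute constants that may change from line to line; numbered constants are absolute and fixed.

\section{Leja's Algorithm as Subgradient Descent}\label{sec:sub}

\paragraph{Roadmap} We replace $K$ by a finite matrix, and reduce the estimation of $\Lambda_n$ to a question about the spread of a vector of correlations.

Fix $n\ge1$ and $\tau$-Leja points $x_0,\ldots,x_n$. Rescale so that $\diam K=1$, and write $M=M_n$. If $\deg Q\le n$ and $Q$ vanishes at $x\in K$, then
\begin{equation}\label{taylor}
|Q(z)|\le2M|z-x|\,\|Q\|_K\qquad(z\in K).
\end{equation}
This is trivial when $M|z-x|\ge1$. Otherwise it follows from Taylor's formula, which gives $|Q(z)|\le(e^{M|z-x|}-1)\|Q\|_K$. Put
\[
R:=\frac{\tau}{4M},\qquad \rho:=\frac{\tau R}{100},\qquad H:=\ln\frac1\rho=\ln\frac{400M}{\tau^2}.
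\]
Applying \eqref{taylor} to $P_j$ shows that $|x_i-x_j|\ge2R$ for $i<j$. On the index set $V:=\{0,\ldots,n\}$ define
\[
A_{ij}:=\ln\frac1{|x_i-x_j|}\quad(i\ne j),\qquad A_{ii}:=H .
\]
All entries lie in $[0,H]$. The matrix $A$ is the Gram matrix, for the logarithmic energy, of the uniform probability measures on the circles $|z-x_i|=\rho$. For $t\in V$ define the residual and its vector of correlations by
\[
r^t:=e_0+\cdots+e_{t-1},\qquad u^t:=Ar^t,
\]
and let $D:=\max_{t,i,j\in V}(u^t_i-u^t_j)$ be the largest spread of the correlations.\medskip

\begin{proposition}\label{equiv}{\bf (Residual Form of Leja's Algorithm)} The following hold:
\begin{itemize}
\item[(i)] (selection rule): $u^t_t\le u^t_j+\ln(1/\tau)$ for all $t,j\in V$;
\item[(ii)] (Lebesgue constant): $\Lambda_n\le ne^D$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\exp(-u^t_j)=|P_t(x_j)|$ for $j\ge t$, and $\exp(-u^t_j)=\rho|P_t'(x_j)|$ for $j<t$. Since $\rho M\le1$, both are at most $\|P_t\|_K\le\tau^{-1}\exp(-u^t_t)$. This proves (i). By \eqref{taylor}, the $k$-th term in the definition of $\Lambda_n$ is at most
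\[
\frac{2M\|P_n\|_K}{|P_n'(x_k)|}\le\frac{2M\rho}{\tau}\exp(u^n_k-u^n_n)\le e^D.\qedhere
\]
\end{proof}

When $\tau=1$, part (i) says that $-e_t$ is a subgradient at $r^t$ of $f(r):=\max_j\,(-e_j)^TAr$, for the inner product defined by $A$. So $r^{t+1}=r^t+e_t$ is a unit subgradient step. This is the one-sided version of the description of forward stagewise regression in~\cite{FGM}. The maximum defining $f$ ranges over the nodes already used as well as the future ones, and the Markov inequality is what makes this possible.

\section{Stability Guarantees for Arbitrary Planar Sets}\label{sec:upper}

\paragraph{Roadmap} We state the planar substitute for \eqref{AN} and describe the mechanism behind it.\medskip

\begin{theorem}\label{upper}{\bf (Quasi-Polynomial Growth)} Let $K\subset\C$ be infinite and compact, let $n\ge2$, and put $J:=\lceil\log_2n\rceil+1$.
\begin{itemize}
\item[(i)] (all sets): every $\tau$-Leja sequence on $K$ satisfies
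\[
\Lambda_n\le n\left(\frac{400M_n}{\tau^2}\right)^{34J^3}.
\]
\item[(ii)] (Markov sets): if $K$ is a Markov set, then $\ln\Lambda_n=O(\ln^4n)$ for every $\tau$-Leja sequence.
\item[(iii)] (continua): if $K$ is connected, then every Leja sequence satisfies $\ln\Lambda_n\le C\ln^4n$, with $C$ independent of $K$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\paragraph{Interpreting the Guarantees} The geometry of $K$ enters only through $M_n$. Part (iii) therefore covers cusps, spirals and sets that are not locally connected. Part (i) also allows a tolerance that decays like a power of $n$, as for the pseudo Leja sequences of~\cite{BC}, with the same order $\ln^4n$ on Markov sets.

\paragraph{Some Intuition Behind Theorem~\ref{upper}} To bound $u^s_y-u^s_s$, we fit feature $y$ by the features $s,s-1,\ldots,0$, admitting them one at a time. A maximum principle shows that each new feature only draws weight away from the older ones, so the selection rule can be applied at every step. The cost of a step is controlled by the correlation of the new feature with the residual of the fit. On each of $J$ blocks of time, a weighted number of steps is controlled by $D$ itself, while the squared correlations, with the reciprocal weights, sum to $O(HJ)$. Cauchy--Schwarz then gives an inequality of the type $D\le CJ\sqrt{DHJ}$, and hence $D\le CHJ^3$.

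\section{Superpolynomial Growth on a Markov Set}\label{sec:lower}

\paragraph{Roadmap} We show that the exponent in Theorem~\ref{upper}(i) must be unbounded. The example is assembled from finite configurations on which the greedy order can be followed.\medskip

\begin{theorem}\label{lower}{\bf (Failure of Polynomial Growth)} There is a compact set $K\subset\C$, a countable union of pairwise disjoint closed disks, with the following properties:
\begin{itemize}
\item[(i)] (regularity): for some $\eta>0$ we have $g_K(z)\le3\dist(z,K)^\eta$ whenever $\dist(z,K)\le1$; in particular $K$ is a Markov set;
\item[(ii)] (Lebesgue constants): every Leja sequence on $K$ satisfies
\[
\ln\Lambda_n\ge c\left(\frac{\ln n}{\ln\ln n}\right)^{3/2}\qquad\text{for infinitely many }n .
\]
\end{itemize}
\end{theorem}

The building block is the following.\medskip

\begin{proposition}\label{block}{\bf (A Finite Configuration)} Let $q$ be a sufficiently large power of $2$, and put $L:=q^2\ln^3q$ and $m:=\lfloor qL/8\rfloor$. There is a set $X\subset\C$ of $N$ points, $q\le N\le e^L$, with minimal distance $\sigma\ge e^{-CL}\diam X$, such that every $(1-q^{-3})$-Leja sequence $y_0,\ldots,y_{j-1}$ in $X$ has these properties:
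\begin{itemize}
\item[(i)] (used points): if $j<N$ and $p(z):=\prod_{i<j}(z-y_i)$, then $\sigma|p'(y_i)|\le2N\|p\|_X$ for all $i<j$;
\item[(ii)] (last point): if $j=N$, then some Lagrange basis polynomial for the nodes $y_0,\ldots,y_{N-2}$ has modulus at least $2^{m-1}$ at $y_{N-1}$.
\end{itemize}
\end{proposition}

The proofs are in Appendices~\ref{app:block} and~\ref{app:lower}.

\paragraph{Some Intuition Behind Theorem~\ref{lower}} Let $P$ be the monic polynomial with zero set $X$. If $y$ is the last point chosen, the Lagrange polynomial of a node $x$ has modulus $|P'(y)|/|P'(x)|$ at $y$. So we want the algorithm to finish where $|P'|$ is large. We take concentric rings of $q$ tiny clusters, with consecutive radii in the ratio $e^{8/q}$, and tune the clusters so that $|P'|$ doubles from each ring to the next. The algorithm nevertheless exhausts the rings from the inside outwards. This gains a factor $2^{q/8}$ per unit of logarithmic radius, whereas \eqref{AN} allows only a bounded factor on the line. Part (i) of the proposition lets us thicken the points to disks of radius $e^{-CL}$, which gives the H\"older condition.

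\paragraph{Interpreting the Two Theorems Together} The exponent $34J^3$ in Theorem~\ref{upper}(i) cannot be replaced by a constant, nor by $O((\ln n)^{1/2-\varepsilon})$ for any $\varepsilon>0$. Our example is disconnected, so it does not decide whether a polynomial bound holds on every continuum.

\appendix
\section{Technical Details}\label{app}

\subsection{Additional Details for Section~\ref{sec:upper}}

We keep the notation of Section~\ref{sec:sub}.

\subsubsection{Properties of the Matrix $A$}

\begin{proposition}\label{maxp}
Let $\beta\ne0$ satisfy $\one^T\beta=0$, let $a\in\R$, and put $\varphi:=A\beta+a\one$ and $\varphi^*:=\max\{\varphi_i:\beta_i>0\}$. Then:
\begin{itemize}
\item[(i)] (positivity): $\beta^TA\beta\ge\ln(100/\tau)\,\|\beta\|_2^2$;
\item[(ii)] (maximum principle): $a<\varphi^*$, and $\varphi_j<\varphi^*$ whenever $\beta_j\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
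Spread the charge $\beta_i$ uniformly on the circle $|z-x_i|=R$. The corresponding open disks are disjoint, so the logarithmic energy of this signed measure is $\beta^TA\beta-\ln(R/\rho)\|\beta\|_2^2$. A compactly supported signed measure of finite energy and total mass zero has nonnegative energy \cite[Lemma~I.1.8]{ST}. This proves (i).

For (ii), let $\psi(z):=a-\sum_i\beta_i\ln|z-x_i|$. Let $\Omega$ be the Riemann sphere with the open disks $|z-x_i|<2\rho$, $\beta_i>0$, removed. The function $\psi$ is subharmonic near $\Omega$, and $\psi(\infty)=a$. Its maximum $S$ over $\Omega$ is therefore attained at a point $\zeta$ with $|\zeta-x_i|=2\rho$ for some $i$ with $\beta_i>0$. On the disk $|z-x_i|\le R$ we have
\[
\psi(z)=\varphi_i-\beta_i\ln(|z-x_i|/\rho)+\chi(z),
\]
where $\chi$ is harmonic and $\chi(x_i)=0$. The boundary of this disk lies in $\Omega$, so $\chi\le B:=S-\varphi_i+\beta_i\ln(R/\rho)$ on the disk. Harnack's inequality for $B-\chi$ gives $\chi(\zeta)\le4\rho B/R$. Hence
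\[
S-\varphi_i=\chi(\zeta)-\beta_i\ln2\le\frac{4\rho}R(S-\varphi_i)+\beta_i\left(\frac{4\rho}R\ln\frac R\rho-\ln2\right).
\]
As $\rho/R\le1/100$, the last term is negative, and so $S<\varphi_i\le\varphi^*$. Now $a=\psi(\infty)\le S$. If $\beta_j\le0$, then $\varphi_j$ is the mean of $\psi$ over the circle $|z-x_j|=\rho$, which lies in $\Omega$; thus $\varphi_j\le S$.
\end{proof}

\subsubsection{Least Squares Fits}

Let $\emptyset\ne F\subset V$ and $y\in V$. By Proposition~\ref{maxp}(i), there is a unique vector $\omega=\omega_F^y$ that minimizes $(e_y-\omega)^TA(e_y-\omega)$ among vectors supported on $F$ with $\one^T\omega=1$. It is characterized by the existence of a multiplier $a_F^y$ such that
\[
g_F^y:=A(e_y-\omega_F^y)+a_F^y\one\quad\text{vanishes on }F .
\]
We write $g_F^y(j)$ for the coordinates of this vector. If $y\in F$, then $\omega_F^y=e_y$, $g_F^y=0$ and $a_F^y=0$.\medskip

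\begin{proposition}\label{fits} The fits have the following properties:
\begin{itemize}
\item[(i)] (signs): $\omega_F^y\ge0$, $g_F^y\ge0$ and $a_F^y\ge0$;
\item[(ii)] (symmetry): $g_F^y(t)=g_F^t(y)$, and $g_F^t(t)\ge\ln(100/\tau)$ for $t\notin F$;
\item[(iii)] (update): if $t\notin F$, $F'=F\cup\{t\}$ and $\theta:=g_F^y(t)/g_F^t(t)$, then
\[
\omega_{F'}^y=\omega_F^y+\theta(e_t-\omega_F^t),\qquad g_{F'}^y=g_F^y-\theta g_F^t,\qquad a_{F'}^y=a_F^y-\theta a_F^t;
\]
\item[(iv)] (size): $g_F^y$ and $a_F^y$ do not increase when $F$ grows, and $g_F^y\le2H$, $a_F^y\le H$;
\item[(v)] (total decrease): if $F\subset F'$, then $g_F^y(y)-g_{F'}^y(y)\le\max_{j\in F'}g_F^y(j)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose $y\notin F$, and apply Proposition~\ref{maxp}(ii) with $\beta=\omega_F^y-e_y$ and $a=-a_F^y$. Then $\varphi=-g_F^y$ and $\varphi^*=0$. Hence $a_F^y>0$, and $g_F^y(j)>0$ whenever $\beta_j\le0$. Since $g_F^y$ vanishes on $F$, it follows that $\beta_j>0$ for all $j\in F$.

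(ii) We have $g_F^y(t)=(e_t-\omega_F^t)^Tg_F^y=(e_t-\omega_F^t)^TA(e_y-\omega_F^y)$. This is symmetric in $t$ and $y$, and Proposition~\ref{maxp}(i) gives the lower bound.

(iii) The three right-hand sides satisfy the conditions that characterize the fit on $F'$.

(iv) Monotonicity follows from (i) and (iii). For $F=\{i\}$ we have $a_F^y=H-A_{iy}\le H$ and $g_F^y(j)=A_{jy}-A_{ji}+a_F^y\le2H$.

(v) We have
\[
(e_y-\omega_{F'}^y)^Tg_F^y=(e_y-\omega_{F'}^y)^TA(e_y-\omega_F^y)=(e_y-\omega_F^y)^Tg_{F'}^y=g_{F'}^y(y).
\]
So the decrease equals $(\omega_{F'}^y)^Tg_F^y$, which is an average of $g_F^y$ over $F'$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{upper}}\label{app:upper}

Fix $s,y\in V$. For $0\le t\le s$ let $F_t:=\{t,\ldots,s\}$, and let $\omega_t,g_t,a_t$ denote the fit of $y$ on $F_t$. For $t<s$ put $\gamma_t:=g_{t+1}(t)\ge0$.

\emph{Step 1: summing the selection rule.} Let $Z_t:=(e_y-\omega_t)^Tu^t$, so that $Z_0=0$ and $Z_s=u^s_y-u^s_s$. Since $u^{t+1}=u^t+Ae_t$, Proposition~\ref{fits}(iii) with $F=F_{t+1}$ gives
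\[
Z_{t+1}=(e_y-\omega_{t+1})^Tu^t+\gamma_t-a_{t+1}
=Z_t+\theta\,(e_t-\omega_F^t)^Tu^t+\gamma_t-a_{t+1}.
\]
Here $0\le\theta\le\gamma_t/\ln(100/\tau)$, and $\omega_F^t$ is a probability vector. By Proposition~\ref{equiv}(i), the term containing $\theta$ is at most $\theta\ln(1/\tau)\le\gamma_t$. Therefore
\begin{equation}\label{sum}
u^s_y-u^s_s\le\sum_{t<s}(2\gamma_t-a_{t+1}).
\end{equation}

\emph{Step 2: a localized sum of squares.} We claim that for $p\le s$ and $\kappa>0$,
\begin{equation}\label{squares}
\sum_{t<p:\ g_p(t)\le\kappa}\gamma_t^2\le2H\kappa .
\end{equation}
Starting from $F_p$, add only the indices that occur in this sum, in decreasing order. Just before $t$ is added, the current set $F$ is contained in $F_{t+1}$, so $g_F^y(t)\ge\gamma_t$. By Proposition~\ref{fits}(ii)--(iv), adding $t$ lowers $g_F^y(y)$ by $g_F^y(t)^2/g_F^t(t)\ge\gamma_t^2/(2H)$. By Proposition~\ref{fits}(v), the total decrease is at most $\kappa$. This proves \eqref{squares}.

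Put $w_p(t):=g_p(t)+H/n$. Divide the indices $t<p$ into the $J-1$ classes $2^{-j}H<g_p(t)\le2^{1-j}H$, $0\le j\le J-2$, and a last class on which $g_p(t)\le2^{2-J}H\le2H/n$. On each class there is a $\kappa$ with $g_p\le\kappa\le2w_p$. Hence \eqref{squares} gives
\begin{equation}\label{weighted}
\sum_{t<p}\frac{\gamma_t^2}{w_p(t)}\le4HJ .
\end{equation}

\emph{Step 3: blocks of time.} The numbers $a_{t+1}\in[0,H]$ are nondecreasing in $t$. Divide $\{0,\ldots,s-1\}$ into at most $J$ intervals: those on which $2^{-j-1}H<a_{t+1}\le2^{-j}H$, $0\le j\le J-2$, and one on which $a_{t+1}\le2^{1-J}H\le H/n$. Let $I=\{p',\ldots,p-1\}$ be one of them. Then $a_p\le2a_{t+1}+H/n$ for $t\in I$. Moreover, by the definition of $D$,
\[
\sum_{t\in I}(g_p(t)-a_p)=(e_y-\omega_p)^T(u^p-u^{p'})\le2D .
\]
Consequently
\begin{equation}\label{count}
\sum_{t\in I}w_p(t)\le2D+2\sum_{t\in I}a_{t+1}+\frac{2H|I|}n .
\end{equation}

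\emph{Step 4: conclusion.} Let $\varepsilon:=1/(4J)$. From $2\gamma_t\le\varepsilon w_p(t)+\gamma_t^2/(\varepsilon w_p(t))$, together with \eqref{weighted}, \eqref{count} and $2\varepsilon\le1$, we obtain
\[
\sum_{t\in I}(2\gamma_t-a_{t+1})\le2\varepsilon D+\frac{2\varepsilon H|I|}n+\frac{4HJ}\varepsilon .
\]
Summing over the intervals and using \eqref{sum} yields $u^s_y-u^s_s\le D/2+H/2+16HJ^3$. Also $u^s_s-u^s_j\le\ln(1/\tau)\le H/2$ for every $j$. As $s$ and $y$ were arbitrary, $D\le D/2+H+16HJ^3$. Hence $D\le34HJ^3$, and part (i) follows from Proposition~\ref{equiv}(ii).

Part (ii) is immediate. For a continuum $K$, Pommerenke~\cite{Pom} proved that $\|Q'\|_K\le en^2\|Q\|_K/(2\operatorname{cap}K)$ when $\deg Q\le n$. Since $\operatorname{cap}K\ge\frac14\diam K$ \cite{Ransford}, we have $M_n\le2en^2$, which gives (iii).\qed

\subsection{Additional Details for Section~\ref{sec:lower}}

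The notation here is independent of the previous subsection. All asymptotic statements refer to $q\to\infty$ and are uniform in the other variables.

\subsubsection{Proof of Proposition~\ref{block}}\label{app:block}

Put $\lambda:=\ln q$, $h:=8/q$ and $\alpha:=\lambda^{-3/2}$. Then $L=q^2\lambda^3=q^2/\alpha^2$ and $mh\le L$.

\emph{Step 1: sites.} For $0\le k\le m$, \emph{ring} $k$ consists of the $q$ \emph{sites} $s=e^{kh}\xi$ with $\xi^q=1$. The \emph{height} of $s$ is $t_s:=\ln|s|$. For $0<\kappa\le1$ and real $t$,
\begin{equation}\label{geom}
\sum_se^{-\kappa|t-t_s|}\le\frac{Cq^2}\kappa,\qquad\sum_s|t-t_s|e^{-\kappa|t-t_s|}\le\frac{Cq^2}{\kappa^2}.
\end{equation}
For $s\ne s'$ write $\ln|s-s'|=\max(t_s,t_{s'})+\vartheta(s,s')$. Then $\vartheta(s,s')=\ln|1-\zeta|$ with $|\zeta|=e^{-|t_s-t_{s'}|}$ and $|1-\zeta|\ge1/q$. Therefore
\begin{equation}\label{theta}
|\vartheta(s,s')|\le C\lambda e^{-|t_s-t_{s'}|}.
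\end{equation}
For nonnegative weights $\nu=(\nu_s)$ define
\[
\Phi_\nu(t):=\sum_s\nu_s(t-t_s)^+,\qquad\Theta_\nu(s):=\sum_{s'\ne s}\nu_{s'}\vartheta(s,s').
\]
Since $\max(t,t')=t'+(t-t')^+$, we have the identity
\begin{equation}\label{ident}
(\nu_s-1)t_s+\sum_{s'\ne s}\nu_{s'}\ln|s-s'|=\sum_{s'}\nu_{s'}t_{s'}+\Phi_\nu(t_s)-t_s+\Theta_\nu(s).
\end{equation}
By \eqref{geom} and \eqref{theta},
\begin{equation}\label{Theta}
\nu_{s'}\le Be^{|t_s-t_{s'}|/2}\ \text{ for all }s'\quad\Longrightarrow\quad|\Theta_\nu(s)|\le Cq^2\lambda B .
\end{equation}

\emph{Step 2: clusters.} Let $b_s:=\lceil2e^{\alpha t_s}\rceil$ and $\gamma:=1+(\ln2)/h\le q$. Define $L_s$ by
\begin{equation}\label{Ls}
(b_s-1)L_s=L+\Phi_b(t_s)+\Theta_b(s)+\ln b_s-\gamma t_s .
\end{equation}
We claim that
\begin{equation}\label{Lbounds}
c_1L\le L_s\le C_1L .
\end{equation}
Write $t=t_s$. By \eqref{geom}, $\Phi_b(t)\le Cq^2\alpha^{-2}e^{\alpha t}=CLe^{\alpha t}$. If $\alpha t\ge1$, at least $cq^2/\alpha$ sites have heights in $[t-1/\alpha,\,t-1/(2\alpha)]$, and they give $\Phi_b(t)\ge cLe^{\alpha t}$. If $\alpha t<1$, then $L\ge Le^{\alpha t-1}$. So $L+\Phi_b(t)$ is comparable to $Le^{\alpha t}$. By \eqref{Theta}, the remaining terms in \eqref{Ls} are $O((q^2\lambda+q/\alpha)e^{\alpha t})=o(Le^{\alpha t})$. As $e^{\alpha t}\le b_s-1\le2e^{\alpha t}$, this proves \eqref{Lbounds}.

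The \emph{cluster} at $s$ consists of the $b_s$ points $s+e^{t_s-L_s}\xi$ with $\xi^{b_s}=1$. Let $X$ be the union of the clusters. Then $q\le N\le3q(m+1)e^{\alpha L}=e^{o(L)}$, and \eqref{Lbounds} gives $\sigma\ge e^{-CL}\diam X$.

If $x,x'$ lie in the clusters at distinct sites $s,s'$, then $\ln|x-x'|=\ln|s-s'|+O(qe^{-c_1L})$. A sum of $N$ such errors is $o(q^{-3})$, and we use this without further comment. Let $P(z):=\prod_{x\in X}(z-x)$. The distances from a point to the other points of its cluster have product $b_se^{(b_s-1)(t_s-L_s)}$. So \eqref{ident} and \eqref{Ls} show that, for some $W>0$,
\begin{equation}\label{weights}
|P'(x)|=(1+o(q^{-3}))\,W2^k\qquad\text{for every point $x$ in a cluster of ring $k$.}
\end{equation}

\emph{Step 3: the induction hypothesis.} Consider a $(1-q^{-3})$-Leja sequence in $X$ after $j<N$ points have been chosen. Let $U$ be the set of unused points, and let $\nu_s$ be the number of unused points in the cluster at $s$. Call $s$ \emph{exhausted} if $\nu_s=0$. We prove the following by induction on $j$.

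\begin{quote}
(H) There is a $k$ such that all sites in rings below $k$ are exhausted, no site in a ring above $k$ is exhausted, and the exhausted sites of ring $k$, divided by $e^{kh}$, are the zeros (all simple) of
\[
B(\zeta)=\prod_{l\in I}\big(\zeta^{2^l}+\xi^{2^l}\big)
\]
for some $I\subset\{0,\ldots,\log_2q-1\}$ and some $\xi$ with $\xi^q=1$.
\end{quote}

This product is the known form of Leja polynomials on a circle~\cite{BC}. Since $|B(\xi)|=2^{|I|}$, the site $e^{kh}\xi$ is not exhausted. Initially (H) holds with $k=0$ and $I=\emptyset$. It can only be affected by a step that exhausts a site. Suppose then that (H) holds, and that the next point belongs to a site $z$ with $\nu_z=1$. Let $z$ lie in ring $k+d$, where $d\ge0$, and put $T:=t_z$.

For $x\in U$ we have
\begin{equation}\label{compl}
|p(x)|=|P'(x)|\Big/\prod_{x'\in U\setminus\{x\}}|x-x'| .
\end{equation}
Distances inside the cluster at $s$ are at most $e^{t_s-c_1L/2}$. Hence, by \eqref{ident} and \eqref{weights}, every unused point $x$ of that cluster satisfies
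\[
\ln|p(x)|\ge\text{const}+\gamma t_s+\tfrac12c_1L(\nu_s-1)-\Phi_\nu(t_s)-\Theta_\nu(s)-o(1),
\]
with equality up to $o(1)$ when $\nu_s=1$. The constant does not depend on $x$. Since the point at $z$ is nearly maximal, every site with $\nu_s\ge1$ obeys
\begin{equation}\label{opt}
\tfrac12c_1L(\nu_s-1)\le\Phi_\nu(t_s)-\Phi_\nu(T)+8d+\Theta_\nu(s)-\Theta_\nu(z)+1 .
\end{equation}
Here we used $\gamma(T-t_s)\le qdh=8d$.

\emph{Step 4: nearby sites have at most one unused point.} Let
\[
w(t):=e^{(t-T)^+/\lambda},\qquad\mu:=\max_s\ \nu_s/w(t_s)\ \ge1 .
\]
By \eqref{Theta}, $|\Theta_\nu(s)|\le Cq^2\lambda\mu\,w(t_s)$. Apply \eqref{opt} to the site $e^{kh}\xi$. Since $\Phi_\nu(kh)=0$, this gives $\Phi_\nu(T)\le8d+Cq^2\lambda\mu$. On the other hand, no site above ring $k$ is exhausted, so $\Phi_\nu(T)\ge qh\,d(d-1)/2=4d(d-1)$. Thus $8d\le\Phi_\nu(T)/2+40$, and we conclude that
\[
\Phi_\nu(T)+8d\le Cq^2\lambda\mu,\qquad\sum_{t_s\le T}\nu_s\le\Phi_\nu(T)+Cq^2\mu\le Cq^2\lambda\mu .
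\]
For the second estimate we treated the heights in $[T-1,T]$ separately. For $t>T$ we have $t-T\le\lambda w(t)$, so \eqref{geom} gives
\[
\Phi_\nu(t)-\Phi_\nu(T)=(t-T)\sum_{t_s\le T}\nu_s+\sum_{T<t_s\le t}\nu_s(t-t_s)\le Cq^2\lambda^2\mu\,w(t).
\]
For $t\le T$ the left side is nonpositive. Substituting in \eqref{opt} and recalling that $L=q^2\lambda^3$, we find
\[
\nu_s-1\le(C/\lambda)\,\mu\,w(t_s)\qquad\text{for all }s .
\]
Hence $\mu\le1+C\mu/\lambda$, and so $\mu\le2$. Because $\nu_s$ is an integer, for large $q$ we obtain
\begin{equation}\label{single}
\nu_s\le1\ \text{ if }t_s\le T+10\lambda,\qquad\nu_s-1\le w(t_s)\ \text{ otherwise.}
\end{equation}
By \eqref{theta} and \eqref{single}, every site $s$ of height at most $T$ satisfies
\[
\sum_{s'\ne s}(\nu_{s'}-1)^+|\vartheta(s,s')|\le C\lambda\sum_{t_{s'}>T+10\lambda}e^{-(t_{s'}-T)/2}\le C\lambda q^2e^{-5\lambda}=o(q^{-2}).
\]
So at these sites the surplus points contribute to \eqref{compl} a common factor, up to a relative error $o(q^{-2})$.

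\emph{Step 5: completing the induction.} Divide all sites by $e^{kh}$, keeping the name $z$. Put $a:=e^{qh}=e^8$ and
\[
Y(\zeta):=\prod_{l=0}^{m-k}(\zeta^q-a^l).
\]
The sites that are not exhausted are the zeros of $Y/B$. Let $\zeta$ be such a site in ring $k+i$, $0\le i\le d$, and let $x_\zeta$ be its only unused point. By \eqref{weights}, \eqref{compl} and Step 4,
\begin{equation}\label{exact}
|p(x_\zeta)|=(1+o(q^{-2}))\,W'\,2^i\,|B(\zeta)|/Y_i,\qquad Y_i:=|Y'(\zeta)|=qe^{-ih}a^i\prod_{l\ne i}|a^i-a^l|,
\end{equation}
where $W'>0$ does not depend on $\zeta$.

Suppose that $d\ge1$. We have $|a^d-a^l|=a^{\max(d,l)}(1-a^{-|d-l|})$ and $\prod_{l\ge1}(1-a^{-l})^2>0.999$. Therefore
\[
Y_0/Y_d\le1.01\,e^{dh}a^{-d(d+1)/2}.
\]
Since $|z|=e^{dh}>1$, we also have
\[
\frac{|B(z)|}{|B(\xi)|}\le\prod_{l=0}^{\log_2q-1}\frac{1+|z|^{2^l}}2=\frac{a^d-1}{q(e^{dh}-1)} .
\]
Now $2^da^{-d(d-1)/2}\le2$ and $q(1-e^{-dh})\ge4$. So \eqref{exact} yields
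\[
\frac{|p(x_z)|}{|p(x_\xi)|}\le1.02\,\frac{2^da^{-d(d-1)/2}}{q(1-e^{-dh})}\le0.51,
\]
which contradicts the choice of $x_z$.

Hence $d=0$, and \eqref{exact} gives $|B(z)|\ge(1-o(q^{-2}))2^{|I|}$. The sum of two distinct $q$-th roots of unity has modulus at most $2\cos(\pi/q)\le2(1-4q^{-2})$. It follows that $z^{2^l}=\xi^{2^l}$ for all $l\in I$, so we may take $\xi=z$ in (H). Let $v$ be the least nonnegative integer not in $I$. Then
\[
(\zeta-z)B(\zeta)=\big(\zeta^{2^v}-z^{2^v}\big)\prod_{l\in I,\ l>v}\big(\zeta^{2^l}+z^{2^l}\big).
\]
If $2^v<q$, this has the form required in (H), with the new $\xi$ equal to $z\exp(\pi\sqrt{-1}/2^v)$. If $2^v=q$, ring $k$ is now exhausted. Then either all of $X$ has been used, or (H) holds with $k+1$ and $I=\emptyset$. This completes the induction.

\emph{Step 6: the two assertions.} By (H), the last point $y_{N-1}$ belongs to ring $m$. Let $x$ belong to ring $0$. By \eqref{weights}, its Lagrange polynomial has modulus $|P'(y_{N-1})|/|P'(x)|\ge2^{m-1}$ at $y_{N-1}$. This proves (ii).

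For (i), let $x$ be a used point, so that $|p'(x)|=|P'(x)|/\prod_{u\in U}|x-u|$. For any nonempty $U'\subset U$, the partial fraction expansion of $1/\prod_{u'\in U'}(x-u')$ provides a $u\in U'$ with
\[
\prod_{u'\in U'}|x-u'|^{-1}\le\frac N\sigma\prod_{u'\in U'\setminus\{u\}}|u-u'|^{-1}.
\]
If the site of $x$ is exhausted, take $U'=U$. By (H) the ring of $u$ is not below that of $x$, so $|P'(x)|\le2|P'(u)|$. Otherwise let $U'$ consist of the unused points in the cluster of $x$. Replacing $x$ by $u$ in $|P'(x)|$ and in the factors indexed by $U\setminus U'$ then costs a factor $1+o(1)$. In both cases \eqref{compl} gives $|p'(x)|\le(2N/\sigma)|p(u)|$.\qed

\subsubsection{Proof of Theorem~\ref{lower}}\label{app:lower}

\emph{Step 1: the set.} Let $q$ run over the powers of $2$ beyond a large constant, and let $L,m,N$ be as in Proposition~\ref{block}. The conclusions of that proposition are invariant under similarities. Put $\zeta_q:=\exp(\sqrt{-1}/q)$, and take a copy $X_q$ of the configuration that has diameter $e^{-5L}$ and contains $(1+e^{-L})\zeta_q$. Its minimal distance satisfies $\sigma\ge e^{-C_2L}$. Put $C_3:=C_2+3$ and $r:=e^{-C_3L}$, so that $Nr/\sigma\le e^{-2L}$. Let $E_q$ be the union of the closed disks of radius $r$ centered at the points of $X_q$, and let
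\[
K:=\{|z|\le1\}\cup\bigcup_qE_q .
\]
The disks are pairwise disjoint, and $\dist(E_q,K\setminus E_q)\ge e^{-L}/2$. The sets $E_q$ converge to the point $1$, so $K$ is compact.

\emph{Step 2: regularity.} The function $g_K$ is at most the Green function of any disk contained in $K$. Let $\delta:=\dist(z,K)\le1$ and $\eta:=1/(C_3+1)$. If a point of $K$ nearest to $z$ lies in the unit disk, then $g_K(z)\le\delta$. If it lies in $E_q$, then
\[
g_K(z)\le\min\{\delta+2e^{-L},\ \delta e^{C_3L}\}\le3\delta^\eta .
\]
For the last inequality use the first term when $e^{-L}\le\delta^\eta$, and the second otherwise. This proves (i).

\emph{Step 3: the visits to $E_q$.} Fix a Leja sequence on $K$ and a large $q$, and put $n_q:=\lfloor e^{3L}\rfloor$. Consider the nodes $x_n\in E_q$ with $n<n_q$, keeping only the first $N$ if there are more. We claim that they lie in distinct disks, whose centers $y_0,y_1,\ldots$ form a $(1-q^{-3})$-Leja sequence in $X_q$.

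This is trivial for the first visit. Suppose it holds for the first $j$ visits, $1\le j<N$, and let $x_n$ be the next one. Write $P_n=F\tilde p$, where $\tilde p$ is the monic polynomial whose zeros are the $j$ nodes in $E_q$. Let $p(z):=\prod_{i<j}(z-y_i)$. Then:
\begin{itemize}
\item the oscillation of $\ln|F|$ on $E_q$ is at most $Cn_qe^{-5L}e^L\le Ce^{-L}$;
\item on an unvisited disk with center $x$, we have $|\tilde p|=(1+O(e^{-2L}))|p(x)|$;
\item on the visited disk with center $y_i$, Proposition~\ref{block}(i) gives $|\tilde p|\le4r|p'(y_i)|\le8e^{-2L}\|p\|_{X_q}$.
\end{itemize}
Since $x_n$ maximizes $|P_n|$ over $E_q$, it lies in an unvisited disk, and the center $y_j$ of that disk satisfies $|p(y_j)|\ge(1-Ce^{-L})\|p\|_{X_q}$. This proves the claim.

\emph{Step 4: every disk of $E_q$ is visited before time $n_q$.} Suppose there are only $j<N$ visits. Let $\tilde p$ be as above, and let $x$ be the center of an unvisited disk. The polynomial $\phi(z):=(z+\zeta_q)/2$ satisfies $|\phi(x)|\ge1+e^{-L}/4$. It has modulus at most $1$ on the unit disk. For $q'\ne q$ we have $|1/q-1/q'|\ge1/(2q')$, so on $E_{q'}$
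\[
|\phi|\le\cos\frac1{4q'}+\exp(-q'^2\ln^3q')\le1 .
\]
Hence $Q:=\phi^{\,n_q-N}\tilde p$ has degree less than $n_q$, and $|Q|\le3^N$ at the first $n_q$ nodes. Also $|Q(x)|\ge(1+e^{-L}/4)^{n_q-N}(\sigma/2)^N$. Interpolation reproduces $Q$, so
\[
\ln\Lambda_{n_q}\ge\tfrac15(n_q-N)e^{-L}-CLN\ge\tfrac16e^{2L}.
\]
But Step 2 and Theorem~\ref{upper}(ii) give $\ln\Lambda_{n_q}=O(L^4)$. This is a contradiction for large $q$.

\emph{Step 5: conclusion.} Let $x_n$ be the $N$-th visit, so that $q-1\le n\le e^{3L}$. Take the node whose disk is centered at the point provided by Proposition~\ref{block}(ii), and evaluate at $x_n$ its Lagrange polynomial for $x_0,\ldots,x_{n-1}$. As in Step 3, the nodes outside $E_q$ contribute a factor $1+o(1)$ to the modulus, and so does moving the points in $E_q$ to the centers of their disks. Thus $\Lambda_n\ge2^{m-2}$. Finally,
\[
qL=(L/\ln q)^{3/2}\ge(L/\ln L)^{3/2}\qquad\text{and}\qquad\frac{\ln n}{\ln\ln n}\le\frac{3L}{\ln L}.
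\]
Since $m=\lfloor qL/8\rfloor$, we obtain $\ln\Lambda_n\ge c(\ln n/\ln\ln n)^{3/2}$. Letting $q\to\infty$ gives infinitely many such $n$, which proves (ii).\qed

\end{document}
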